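\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calm}{\mathcal M}
\newcommand{\calc}{\mathcal C}
\newcommand{\calu}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\wn}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[The critical exponent for inertial manifolds]{The critical dissipation exponent for inertial manifolds of the two-dimensional hyperviscous Navier--Stokes equations}
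\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes equations on the two-dimensional torus with dissipation $(-\Delta)^\beta$, $\beta>1$. For $\beta>9/8$ we construct an inertial manifold for every viscosity and every steady or time dependent force bounded in a Gevrey class of order two. The best exponent in the literature was $17/12$. For $\beta\leq 9/8$ we construct a force, analytic in space and smooth and bounded in time, for which there is no inertial manifold. Thus $9/8$ is the exact threshold for the non-autonomous problem. The proofs apply the Lyapunov--Perron method to individual solutions, in time dependent norms chosen separately near each Fourier mode.
\end{abstract}
\maketitle

\section{Introduction}
We study the hyperviscous Navier--Stokes equations
\begin{equation}\label{e:NS}
u_t+\nu(-\Delta)^\beta u+(u\cdot\nabla)u+\nabla p=\mathbf f(t),\qquad \operatorname{div}u=0,
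\end{equation}
on $\T^2=(\R/2\pi\Z)^2$, where $\nu>0$, $\beta>1$, and $u$ and $\mathbf f$ have zero mean.

An \textit{inertial manifold} for this system is a positively invariant family of Lipschitz graphs over finitely many Fourier modes which contains all bounded global solutions and attracts every solution exponentially, see Definition~\ref{def:IM}. It reduces the long time dynamics to a system of ordinary differential equations. The notion is due to Foias, Sell, and Temam \cite{FST}, and the theory is surveyed in \cite{Zelik}.

How much dissipation is needed for such a reduction is an old question. The classical constructions require a \textit{spectral gap} larger than the Lipschitz constant of the nonlinearity. At wave number $R$ the nonlinearity in \eqref{e:NS} has size $R$, while the available gaps have size $R^{2\beta-2}$, up to a logarithm. This leads to the range $\beta\geq 3/2$ obtained by Gal and Guo \cite{GG}. Recently Guo \cite{Guo} reached $\beta>17/12$ for steady forces in $H^{1/6}$, by a quantitative form of the spatial averaging of Mallet-Paret and Sell \cite{MPS}. A result for $\beta=1$ was announced in the preprint \cite{LS}, but the later literature, including \cite{Guo}, regards that case as open.

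In this paper we determine the exact range of $\beta$ for non-autonomous forces which are analytic or of Gevrey class two. \textit{An inertial manifold exists for all such forces if and only if $\beta>9/8$}, see Theorems~\ref{thm:MAIN1} and~\ref{thm:MAIN2}. For a steady force our manifold is independent of time and contains the global attractor.

The value $9/8$ has a simple origin. A shear flow of unit amplitude changes the decay rate of the mode $(n,j)$, $n\approx R$, by about $R^{4-2\beta}j^{-2}$. Every circle of radius $R$ separates two neighboring modes with $j$ of order $\sqrt R$, and their decay rates differ by about $R^{2\beta-3/2}$. The change is negligible in comparison with this difference exactly when $\beta>9/8$.

Czaja, Kalita, and Oliveira-Sousa \cite{CKO}, building on \cite{CR,LL}, apply the Lyapunov--Perron method to individual solutions of prescribed growth. They measure these solutions in time dependent norms adapted to the linear process, so that the constant of the exponential splitting disappears from the gap condition. Following them, we estimate individual solutions in an exponentially weighted supremum norm. We use a different renorming near each Fourier mode. It is given by a multiplier $e^{-\varphi}$, where $\varphi$ is itself a Lyapunov--Perron integral. Multipliers which remove a drift were used for inertial manifolds and related questions in \cite{Kuk,Vuk,KZ}, and the passage from local to global estimates is in the spirit of \cite{FS}. The argument depends on the exact form of the nonlinearity, so we do not cut it off. Instead, we determine the initial time of each solution on the manifold by a scalar fixed point equation. A different construction without a cut-off, in finite dimension, is given in \cite{BC}.

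The counterexample moves a solution of the linearized equation from low to high modes, as was done for other equations in \cite{EKZ,KZ}. The device of coupling two modes weakly and then waiting appears in \cite{Rowan}.

Two questions are not decided here. The force in our counterexample depends on time, so the problem for steady forces and $\beta\leq9/8$ remains open. We also do not treat forces of finite smoothness, which are allowed in \cite{Guo}.

Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:lin} establishes the exponential splitting of the linearized equation. The manifold is constructed in Section~\ref{sec:ex} and the counterexample in Section~\ref{sec:non}.

\section{Problem setup and assumptions}\label{sec:setup}

\subsection{Vorticity equation and function spaces.}
After rescaling time and velocity we may take $\nu=1$. We write
$$\eps=\beta-1,\quad D=-i\nabla,\quad a(\xi)=|\xi|^{2\beta},\quad A=a(D),\quad K=\nabla^\perp\Delta^{-1},\quad B(b,z)=Kb\cdot\nabla z.$$
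Then $\omega=\operatorname{curl}u$ and $f=\operatorname{curl}\mathbf f$ satisfy
\begin{equation}\label{e:VORT}
\omega_t+A\omega+B(\omega,\omega)=f(t).
\end{equation}
The difference $z$ of two solutions with arithmetic mean $b$ solves
\begin{equation}\label{e:LIN}
z_t+Az+L_{b(t)}z=0,\qquad L_bz=B(b,z)+B(z,b).
\end{equation}
Let $e_k=e^{ik\cdot x}$, let $z_k$ denote the Fourier coefficients of $z$, and put $m\wedge k=m_1k_2-m_2k_1$. Since $L_bz=\operatorname{div}(zKb+bKz)$, we have
\begin{equation}\label{e:L}
|(L_bz)_k|\leq 2|k|\sum_m|b_m||z_{k-m}|,\qquad L_{e_m}e_k=(m\wedge k)\bigl(|m|^{-2}-|k|^{-2}\bigr)e_{k+m}.
\end{equation}
Let $H$ be the space of real functions in $L^2(\T^2)$ with zero mean. For $\rho\geq0$ let $X_\rho\subset H$ be the Banach space with the norm
$$\norm{z}_\rho=\sum_k e^{\rho|k|^{1/2}}|z_k|.$$
Our standing assumption is that
\begin{equation}\label{e:FORCE}
f\colon\R\to X_{\rho_0}\ \text{is continuous and bounded for some}\ \rho_0>0.
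\end{equation}
Equation \eqref{e:VORT} generates a process $\{T(t,\tau)\colon t\geq\tau\}$ of smooth maps of $H$. By \eqref{e:L},
\begin{equation}\label{e:ALG}
\norm{|D|^{-1}L_bz}_\rho\leq2\norm{b}_\rho\norm{z}_\rho .
\end{equation}
As $|k|e^{-ta(k)}\leq t^{-1/2}$, the Picard iteration shows that \eqref{e:VORT} is locally well posed in $X_\rho$ for $\rho\leq\rho_0$. The existence time depends only on the norm of the datum, and the solution depends continuously on the datum and on the initial time. We need the following form of the Gevrey regularity of \cite{FT}.

\begin{lem}\label{lem:ABS}
There are $\rho\in(0,\rho_0/4]$ and $r_0>0$ such that $\norm{T(t,\tau)\xi}_{4\rho}\leq r_0$ for $t-\tau\geq t_*$, where $t_*$ depends only on a bound for $\norm{\xi}_H$.
\end{lem}
\begin{proof}
The energy inequality gives an absorbing ball in $H$. The form $B$ is bounded from $H\times H$ to $H^{-5/4}$ and from $H^{1/2}\times H^{1/2}$ to $H^{-1/2}$. Hence the Duhamel formula gives absorbing balls in $H^{1/2}$ and then in $H^{5/4}\subset X_0$. Let $\omega(t)$ lie in the last ball. We have $|k|e^{-\theta(a(k)-|k|^{1/2})}\leq C\theta^{-1/2}$ for $0<\theta\leq1$. By \eqref{e:ALG} the Picard iteration therefore converges in the norm $\sup_{0\leq s\leq4\rho}\norm{\omega(t+s)}_s$, with a uniform bound, if $\rho$ is small.
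\end{proof}

\subsection{Inertial manifolds.}
Given $\lambda>0$, let $P$ be the projection on the modes with $|k|^2\leq\lambda$, and let $Q=I-P$.

\begin{defn}\label{def:IM}
Let $\lambda,\Lambda>0$. Let $\calu(t)$ be open subsets of $PH$ and let $\Sigma(t,\cdot)\colon\calu(t)\to QH$ be Lipschitz with constant $\Lambda$. The family
$$\calm(t)=\{p+\Sigma(t,p)\colon p\in\calu(t)\},\qquad t\in\R,$$
is an \textit{inertial manifold} with rate $\sigma>0$ if
\begin{itemize}
\item[(i)] $T(t,\tau)\calm(\tau)\subset\calm(t)$ for $t\geq\tau$;
\item[(ii)] $\omega(t)\in\calm(t)$ for all $t$ whenever $\omega\colon\R\to H$ is a bounded solution of \eqref{e:VORT};
\item[(iii)] for every bounded $G\subset H$ there are $t_G,C_G$ such that for all $\tau\in\R$ and $\xi\in G$ one can find $\tilde\xi\in\calm(\tau+t_G)$ with
$$\|T(t,\tau)\xi-T(t,\tau+t_G)\tilde\xi\|_H\leq C_Ge^{-\sigma(t-\tau)}\ \ \text{for}\ \ t\geq\tau+t_G.$$
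\end{itemize}
\end{defn}
The definition refers to \eqref{e:VORT} itself. In \cite{GG,Guo} the graph is defined on all of $PH$ and is invariant for an equation modified outside an absorbing ball, see also Remark~\ref{rem:PREP}.

\section{Exponential splitting of the linearized equation}\label{sec:lin}

\subsection{Main estimate.}
The aim of this section is the following theorem.

\begin{thm}\label{thm:SPLIT}
Let $\beta>9/8$ and $\rho,r_1>0$. For every sufficiently large $R$ there is $\lambda\in[R^2,2R^2]$ with the following property. If $b,z\in C([\tau,t];X_\rho)$ satisfy \eqref{e:LIN} and $\norm{b}_\rho\leq r_1$ on $[\tau,t]$, then
\begin{equation}\label{e:SPLIT}
\norm{z(s)}_\rho\leq\calc\Bigl(e^{-\gamma_+(s-\tau)}\norm{Qz(\tau)}_\rho+e^{\gamma_-(t-s)}\norm{Pz(t)}_\rho\Bigr)\ \ \text{for}\ \ s\in[\tau,t],
\end{equation}
where $\gamma_\pm=\lambda^\beta\pm1$ and $\calc=e^{2\rho\sqrt R}$.
\end{thm}

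Multiplication by an exponential weight turns solutions of prescribed growth into bounded ones. We therefore consider, for $t\in\R$, the equation
\begin{equation}\label{e:WEIGHTED}
z_t+(A-\gamma+h(t))z+L_{b(t)}z=F(t),
\end{equation}
where $\gamma\in\R$, the function $h$ is bounded, and all data are measurable in $t$. Here $z$ and $F$ are complex distributions with zero mean, the coefficients $z_k$ are locally absolutely continuous, and \eqref{e:WEIGHTED} is read mode by mode. We put
$$\norm{z}_E=\sup_{t,k}|z_k(t)|,\qquad [F]=\sup_{t,k}\frac{|F_k(t)|}{|k|},$$
and call $z$ bounded if $\norm{z}_E<\infty$.

If $\sigma\in\R\setminus\{0\}$ and $G$ is bounded, the scalar equation $y'+\sigma y=G$ has exactly one bounded solution. It is the Lyapunov--Perron integral of $G$, taken from $-\infty$ if $\sigma>0$ and from $+\infty$ if $\sigma<0$, and
\begin{equation}\label{e:SCALAR}
\sup|y|\leq|\sigma|^{-1}\sup|G|.
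\end{equation}
Together with \eqref{e:L} this gives, for bounded solutions of \eqref{e:WEIGHTED},
\begin{equation}\label{e:FAR}
|a(k)-\gamma|\sup_t|z_k|\leq\Bigl(2|k|\sum_m\sup_t|b_m|+\sup|h|\Bigr)\norm{z}_E+|k|[F].
\end{equation}
This suffices when $a(k)$ is far from $\gamma$. For the other modes we change the norm.

\subsection{Renorming near a Fourier mode.}
In this subsection $\beta>1$ is arbitrary. Fix $\eta\in(0,1/100]$ and $C_0>0$, and put $M=R^\eta$. Constants $C,c>0$ are independent of $R$. Let $g$, $N$ and $r$ satisfy
$$0<g\leq C_0R^{1/4},\qquad N=\lceil M(1+g)\rceil,\qquad MN\leq r\leq R/8.$$
For functions of $(t,x)$ define
$$\wn{G}=\sum_me^{\vartheta(m)}\sup_t|G_m(t)|,\qquad\vartheta(m)=N\min\{|m|/r,1\}.$$
Since $\vartheta$ is subadditive, this is a Banach algebra norm. Let
$$\varphi=\sum_{|m|\leq M}\varphi_m(t)e_m,\qquad\sum_m\sup_t|\varphi_m|\leq g,$$
have complex Lipschitz coefficients. As $\vartheta(m)\leq|m|/M$, we have
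\begin{equation}\label{e:EXP}
\wn{e^{\pm\varphi}}\leq\sum_ne^{|n|/M}\sup_t|(e^{\pm\varphi})_n|\leq e^{3g}.
\end{equation}
For $j\in\Z^2\setminus\{0\}$ we define
$$V_j=\varphi_t+ij\cdot Kb+\nabla a(j)\cdot D\varphi+\tfrac12\nabla^2a(j)[D\varphi,D\varphi]+h.$$
Inequality \eqref{e:GAP} below is the gap condition in the new norm.

\begin{lem}\label{lem:LOCAL}
Let $R$ be large in terms of $\beta,\eta,C_0$. Let $R/2\leq|k|\leq2R$ and $\wn{\nabla b}\leq C_0$. Let $z$ be a bounded solution of \eqref{e:WEIGHTED} and put $Z=e^{-\varphi}z$. Assume that
\begin{equation}\label{e:GAP}
|a(j)-\gamma|\geq M\bigl(\wn{V_j}+M^2R^{2\eps}g+1\bigr)
\end{equation}
for every $j$ with $|j-k|\leq r$ and $Z_j\not\equiv0$. Then
\begin{equation}\label{e:HALF}
\sup_t|z_k|\leq\tfrac12\norm{z}_E+e^{R^{1/3}}[F].
\end{equation}
\end{lem}

\begin{proof}
We first conjugate the Fourier multipliers. Let $q$ be either $a$ or a component of the symbol of $K$, with $q(0)=0$, and let $d\in\{2\beta,-1\}$ be its degree. Let $R/4\leq|j|\leq3R$. By analyticity and homogeneity,
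$$|\partial^\alpha q(j)|\leq\alpha!\,C^{|\alpha|+1}R^{d-|\alpha|}.$$
Hence $q(j-n)$ differs from its Taylor polynomial of degree $N-1$ in $n$ by at most $CR^{2\beta}(C|n|/R)^N$. For small $|n|/R$ this follows by summing the tail of the series, and otherwise both terms satisfy this bound separately. We insert the Taylor polynomial in
$$(e^{-\varphi}q(D)z)_j=\sum_n(e^{-\varphi})_n\,q(j-n)\,z_{j-n}.$$
By \eqref{e:EXP} and $|n|^Ne^{-|n|/M}\leq(MN)^N$, the error is at most $CR^{2\beta}e^{3g}(CMN/R)^N\norm{z}_E$. Since $N\geq M(1+g)$ and $MN=o(R)$, we obtain
\begin{equation}\label{e:CONJ}
\bigl|(e^{-\varphi}q(D)z)_j-(q^{(j)}Z)_j\bigr|\leq e^{-N}\norm{z}_E,
\end{equation}
where
$$q^{(j)}=\sum_{|\alpha|<N}\partial^\alpha q(j)\,p_\alpha,\qquad p_\alpha=\frac{1}{\alpha!}\,e^{\varphi}(-D)^\alpha e^{-\varphi}.$$
The $p_\alpha$ are the Taylor coefficients of the entire function $\C^2\ni y\mapsto\exp(\varphi-e^{-y\cdot D}\varphi)$. For $|y_1|,|y_2|\leq1/N$ we have $\wn{\varphi-e^{-y\cdot D}\varphi}\leq Cg/(1+g)$, so the Cauchy estimates give
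$$\wn{p_\alpha}\leq CN^{|\alpha|}\frac{g}{1+g}\ \ \text{for}\ \ \alpha\neq0.$$
As $N^2=o(R)$, the resulting bounds for the terms of $q^{(j)}$ decrease geometrically in $|\alpha|<N$. For the components of $K$ we get $\wn{q^{(j)}}\leq C/R$. For $q=a$ the terms with $|\alpha|\geq3$ contribute at most $CR^{2\beta-3}N^3g/(1+g)\leq R^{2\eps}g$. Computing the other terms, and using $\wn{D^2\varphi}\leq CM^2g$, we find
\begin{equation}\label{e:SYMB}
\wn{a^{(j)}-a(j)-\nabla a(j)\cdot D\varphi-\tfrac12\nabla^2a(j)[D\varphi,D\varphi]}\leq CM^2R^{2\eps}g.
\end{equation}

Now let $|j-k|\leq r$. The two parts of $L_b$ give
\begin{align*}
(e^{-\varphi}B(b,z))_j&=\bigl((ij\cdot Kb+Kb\cdot\nabla\varphi)Z\bigr)_j,\\
(e^{-\varphi}B(z,b))_j&=\sum_m(\nabla b)_m\cdot(e^{-\varphi}Kz)_{j-m}.
\end{align*}
In the last sum we apply \eqref{e:CONJ} to the terms with $|m|\leq r$. The other terms add up to at most $Ce^{3g-N}\norm{z}_E$, because $\vartheta(m)=N$ for them. Moreover $|(e^{-\varphi}F)_j|\leq CRe^{3g}[F]$ by \eqref{e:EXP}. Combining these facts with \eqref{e:CONJ} and \eqref{e:SYMB}, we arrive at
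$$\bigl|Z_j'+(a(j)-\gamma)Z_j+((V_j+W_j)Z)_j\bigr|\leq\mathcal E:=Ce^{3g}\bigl(e^{-N}\norm{z}_E+R[F]\bigr),$$
where $\wn{W_j}\leq C(M^2R^{2\eps}g+1)$.

Let $Y=\sup_{t,j}e^{-\vartheta(j-k)}|Z_j(t)|$, which is finite since $|Z_j|\leq e^{3g}\norm{z}_E$. If $|j-k|\leq r$, then \eqref{e:SCALAR}, \eqref{e:GAP} and the subadditivity of $\vartheta$ yield
$$e^{-\vartheta(j-k)}\sup_t|Z_j|\leq CM^{-1}Y+\mathcal E.$$
If $|j-k|>r$, the left-hand side is at most $e^{3g-N}\norm{z}_E\leq\mathcal E$. Hence $Y\leq2\mathcal E$, and
$$|z_k|=|(e^\varphi Z)_k|\leq\wn{e^\varphi}Y\leq Ce^{6g}\bigl(e^{-N}\norm{z}_E+R[F]\bigr).$$
For large $R$ this implies \eqref{e:HALF}.
\end{proof}

\subsection{Choice of the spectral level.}
For $k\in\Z^2$ we put
$$\Delta(k)=\bigl||k|^2-\lambda\bigr|,\qquad s(k)=\min\{|k\cdot m|\colon m\in\Z^2,\ 0<|m|\leq M\},$$
and we set
$$w=R^{3/4}M^{-12},\qquad S=R^{1/2}M^{-2}.$$
Property (b) below is of the type used in \cite{MPS,Guo}. Property (c) will control the quadratic term in $V_j$.

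\begin{lem}\label{lem:LEVEL}
For large $R$ there is $\lambda\in[R^2,2R^2]$ such that for all $|k|\leq2R$
\begin{itemize}
\item[(a)] $\Delta(k)\geq1/4$;
\item[(b)] if $s(k)\leq S$, then $\Delta(k)>w$;
\item[(c)] if $s(k)\geq S/2$, then $\Delta(k)\geq M^{18}w^2s(k)^{-2}$.
\end{itemize}
\end{lem}
\begin{proof}
Since $|k|^2\in\Z$, (a) fails on a set of $\lambda$ of measure at most $R^2/2+1$. Suppose that (b) fails, and let $m$ realize $s(k)$. Since $|m|^2|k|^2=(k\cdot m)^2+(k\wedge m)^2$, we have
$$\lambda\in\Bigl[\frac{n^2}{|m|^2}-w,\ \frac{n^2+S^2}{|m|^2}+w\Bigr]\ \ \text{for some integer}\ \ 0\leq n\leq2R|m|.$$
The total length of these intervals is at most $CM^2R(S^2+Mw)\leq CR^2M^{-2}$. Finally, for given $m\neq0$ and $l\in\Z$ there are at most $4R+1$ points $|k|\leq2R$ with $k\cdot m=l$. So (c) fails on a set of measure at most
$$CM^2R\sum_{l\geq S/2}M^{18}w^2l^{-2}\leq CM^{20}Rw^2S^{-1}=CR^2M^{-2}.$$
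The three sets do not cover $[R^2,2R^2]$.
\end{proof}

\subsection{Verification of the gap condition.}
Let $\beta>9/8$ and $\eta=\min\{\frac1{100},\frac1{13}(2\eps-\frac14)\}$. Then
\begin{equation}\label{e:98}
R^{2\eps}w\geq MR.
\end{equation}
This inequality is the only use of the assumption $\beta>9/8$.

\begin{prop}\label{prop:APRIORI}
Let $R$ be large in terms of $\beta,\rho,r_1$, let $\lambda$ be given by Lemma~\ref{lem:LEVEL}, and let $|\gamma-\lambda^\beta|\leq1$. If $h=0$ and $\sup_t\norm{b(t)}_\rho\leq r_1$, then every bounded solution of \eqref{e:WEIGHTED} satisfies $\norm{z}_E\leq2e^{R^{1/3}}[F]$.
\end{prop}
\begin{proof}
It suffices to prove \eqref{e:HALF} for every $k$. By (a),
\begin{equation}\label{e:DIST}
|a(j)-\gamma|\geq\lambda^\eps\Delta(j)-1\geq\tfrac12R^{2\eps}\Delta(j)\ \ \text{for}\ \ |j|\leq2R.
\end{equation}
If $|k|>2R$, then $a(k)-\gamma\geq a(k)/3$. Thus, by \eqref{e:98}, we have $|a(k)-\gamma|\geq M|k|/4$ whenever $\Delta(k)>w$, and then \eqref{e:HALF} follows from \eqref{e:FAR}.

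Let $\Delta(k)\leq w$. Then $R/2\leq|k|\leq3R/2$, and $s=s(k)$ satisfies $S<s\leq2R$ by (b). We apply Lemma~\ref{lem:LOCAL} with $g=w/s$ and $r=MN^2$. Note that
\begin{equation}\label{e:SIZES}
R^{-2\eps}\leq g\leq R^{1/4}M^{-10},\qquad r\leq4M^3(1+g)^2\leq\frac{S}{2M}.
\end{equation}
Moreover $\vartheta(m)\leq N(|m|/r)^{1/2}=(|m|/M)^{1/2}$, so $\wn{\nabla b}\leq C$. Put $v=Kb$. Let $\varphi_0=0$, and for $0<|m|\leq M$ let $\varphi_m$ be the bounded solution of
$$\varphi_m'+(\nabla a(k)\cdot m)\varphi_m=-ik\cdot v_m.$$
Since $|\nabla a(k)\cdot m|\geq2\beta|k|^{2\eps}s$, the bounds \eqref{e:SCALAR} and \eqref{e:98} give $\sum_m\sup|\varphi_m|\leq CR^{1-2\eps}/s\leq g$. For $j=k+l$ with $|l|\leq r$ we get
$$V_j=il\cdot v+\sum_{|m|>M}ik\cdot v_me_m+(\nabla a(j)-\nabla a(k))\cdot D\varphi+\tfrac12\nabla^2a(j)[D\varphi,D\varphi].$$
The norm of the second term is at most $CRe^{-\rho\sqrt M/2}\leq1$. Therefore
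$$\wn{V_j}\leq C\bigl(1+|l|+R^{2\eps}Mg|l|+R^{2\eps}M^2g^2\bigr)\leq CM^2R^{2\eps}g(1+g+|l|).$$
By \eqref{e:DIST}, the gap condition \eqref{e:GAP} will follow from
\begin{equation}\label{e:NEED}
\Delta(j)\geq M^4g(1+g+|l|).
\end{equation}

Suppose first that $|l|\leq M^4(1+g)$. Since $|s(j)-s|\leq rM\leq S/2$, we have $S/2\leq s(j)\leq2s$. By (a) and (c),
$$\Delta(j)\geq\tfrac14\max\{1,M^{18}g^2\}\geq\tfrac18M^9g(1+g),$$
which implies \eqref{e:NEED}.

Suppose now that $M^4(1+g)<|l|\leq r$. By \eqref{e:SIZES} this forces $g>1$, and hence $s|l|\leq16M^3gw\leq R/4$. Let $m$ realize $s(k)$. If $m\wedge l=0$, then $|k\cdot l|=s|l|/|m|$. If $m\wedge l\neq0$, then
$$R/2\leq|m\wedge l|\,|k|=|(k\cdot l)m-(k\cdot m)l|\leq M|k\cdot l|+R/4.$$
In both cases $|k\cdot l|\geq s|l|/M$. As $|l|\leq s/(2M)$ and $w=sg\leq s|l|M^{-4}$, we conclude that
$$\Delta(j)\geq2|k\cdot l|-|l|^2-w\geq s|l|/M\geq2M^4g|l|.$$
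This gives \eqref{e:NEED} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SPLIT}]
Let $\gamma\in\{\gamma_-,\gamma_+\}$ and $m_\gamma=e^{\gamma\tau}\norm{Qz(\tau)}_\rho+e^{\gamma t}\norm{Pz(t)}_\rho$. Extend $b$ by zero. Extend $z$ by $e^{-(s-\tau)A}Pz(\tau)$ for $s<\tau$ and by $e^{-(s-t)A}Qz(t)$ for $s>t$. The extension has the same jumps as
$$z^0(s)=\mathbf 1_{s\geq\tau}\,e^{-(s-\tau)A}Qz(\tau)+\mathbf 1_{s\leq t}\,e^{-(s-t)A}Pz(t).$$
We have $a(k)<\gamma$ for the modes in $PH$ and $a(k)>\gamma$ for those in $QH$. Hence $\norm{e^{\gamma s}z^0}_E\leq m_\gamma$, and $e^{\gamma s}(z-z^0)$ is a bounded solution of \eqref{e:WEIGHTED} with $h=0$ and $F=-e^{\gamma s}L_bz^0$. Since $[F]\leq2r_1m_\gamma$, Proposition~\ref{prop:APRIORI} gives $\norm{e^{\gamma s}z}_E\leq Ce^{R^{1/3}}m_\gamma$.

Let $Y=\sup_{[\tau,t]}e^{\gamma s}\norm{z(s)}_\rho$. We use the last bound for the modes $|k|\leq2R$. For $|k|>2R$ we use the Duhamel formula from time $\tau$, \eqref{e:ALG}, and $|k|e^{-\theta(a(k)-\gamma)}\leq C\theta^{-1/2}e^{-R^2\theta}$. This yields
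$$Y\leq CR^2e^{\rho\sqrt{2R}+R^{1/3}}m_\gamma+m_\gamma+CR^{-1}Y,$$
so $Y\leq\calc m_\gamma$ for large $R$.

In particular, on solutions with $Qz(\tau)=0$ the linear map $z(\tau)\mapsto Pz(t)$ is injective, and hence it is a bijection of $PH$. So every solution is a sum of two solutions $z^-$ and $z^+$ with $Qz^-(\tau)=0$ and $Pz^+(t)=0$. We apply the bound with $\gamma_\pm$ to $z^\pm$ and obtain \eqref{e:SPLIT}.
\end{proof}

\section{Existence of inertial manifolds above the critical exponent}\label{sec:ex}

\subsection{Main result.}
We state the existence theorem first. Its proof occupies the rest of the section.

\begin{thm}\label{thm:MAIN1}
Let $\beta>9/8$ and let $f$ satisfy \eqref{e:FORCE}. Then for every $\sigma>0$ equation \eqref{e:VORT} has an inertial manifold $\{\calm(t)\colon t\in\R\}$ with rate $\sigma$. If $f$ is periodic in time, then so is $\calm(t)$, with the same period. If $f$ is independent of time, then so is $\calm(t)$, and it contains the global attractor.
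\end{thm}

Take $\rho,r_0$ from Lemma~\ref{lem:ABS}, put $r_1=r_0+1$, and write $\norm{\cdot}=\norm{\cdot}_\rho$. Fix $R$ and $\lambda$ as in Theorem~\ref{thm:SPLIT}, with $R$ so large that $\gamma:=\lambda^\beta\geq\sigma+1$ and $r_0e^{-\rho\sqrt R}\leq1/4$. Since $\norm{Q\xi}\leq e^{-3\rho\sqrt R}\norm{\xi}_{4\rho}$, we have
\begin{equation}\label{e:TAIL}
\calc\norm{Q\xi}\leq\tfrac14\ \ \text{whenever}\ \ \norm{\xi}_{4\rho}\leq r_0.
\end{equation}
In this section constants may depend on $R$ and $f$.

\subsection{Fixed point argument for the initial time.}
Let $-\infty\leq\tau\leq t<\infty$. For $\tau=-\infty$ we read $[\tau,t]$ as $(-\infty,t]$ and $e^{\gamma\tau}$ as $0$. A solution $\omega\in C([\tau,t];X_\rho)$ of \eqref{e:VORT} is called \textit{admissible} if $\norm{\omega}\leq r_1$ on $[\tau,t]$ and, when $\tau$ is finite, $Q\omega(\tau)=0$.

\begin{lem}\label{lem:TWO}
Let $\omega,\omega'$ be admissible on $[\tau,t]$ and $[\tau',t]$, where $\tau'\leq\tau$. Put $p=P\omega(t)$ and $p'=P\omega'(t)$. Then
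\begin{equation}\label{e:TWO}
e^{\gamma s}\norm{\omega(s)-\omega'(s)}\leq C\Bigl(e^{\tau-s}|e^{\gamma\tau}-e^{\gamma\tau'}|+e^{s-t}e^{\gamma t}\norm{p-p'}\Bigr)\ \ \text{for}\ \ s\in[\tau,t].
\end{equation}
\end{lem}
\begin{proof}
If $\tau=-\infty$, we apply \eqref{e:SPLIT} on $[\tau'',t]$ and let $\tau''\to-\infty$. Let $\tau$ be finite. If $\tau'$ is finite too, then $\omega'(\tau')$ lies in a fixed bounded subset of $PH$. So $\omega'$ stays bounded in $X_{2\rho}$ for a fixed time after $\tau'$, and during this time $\norm{f-B(\omega',\omega')}\leq C$. By the Duhamel formula and the bound $\norm{\omega'}\leq r_1$ we get, in all cases,
$$\norm{Q\omega'(\tau)}\leq C\min\{1,\tau-\tau'\}\leq Ce^{-\gamma\tau}(e^{\gamma\tau}-e^{\gamma\tau'}).$$
Now \eqref{e:TWO} follows from \eqref{e:SPLIT} on $[\tau,t]$ with $b=(\omega+\omega')/2$.
\end{proof}

Let $\mu,\delta,T_0>0$ be parameters. Let $\mathcal K(s)$ be the set of values $\bar\omega(s)$ of those solutions on $[s-T_0,\infty)$ which satisfy $\norm{\bar\omega}_{4\rho}\leq r_0$ on this whole interval. It is nonempty by Lemma~\ref{lem:ABS}. We put
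$$d_s(p)=\inf\{\norm{p-P\xi}\colon\xi\in\mathcal K(s)\}\ \ \text{for}\ \ p\in PH.$$
This function is $1$-Lipschitz in $p$. It is Borel in $s$, because $T(s',s)\mathcal K(s)\subset\mathcal K(s')$ implies $d_{s'}(p)\leq d_s(p)+C(s'-s)$ for $s'\geq s$. For $\omega$ admissible on $[\tau,t]$ define
$$\Phi(\omega)=\mu\int_\tau^te^{\gamma s}\bigl(d_s(P\omega(s))-\delta\bigr)_+\,ds.$$

\begin{defn}
An admissible solution on $[\tau,t]$ is \textit{balanced} if $e^{\gamma\tau}=\Phi(\omega)$.
\end{defn}

We integrate \eqref{e:TWO} over $[\tau,t]$ and use $d_s(P\omega'(s))\leq2r_1$ on $[\tau',\tau]$. This gives
\begin{equation}\label{e:PHI}
|\Phi(\omega)-\Phi(\omega')|\leq\mu C_1\bigl(|e^{\gamma\tau}-e^{\gamma\tau'}|+e^{\gamma t}\norm{p-p'}\bigr),
\end{equation}
with $C_1$ independent of the parameters. We now fix, in this order, $\mu$, an auxiliary time $T_1>0$, $\delta$, and $T_0>T_1+1$ so that
\begin{gather*}
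\mu C_1\leq\tfrac12,\qquad 2r_1\calc\mu<1,\qquad\mu e^{T_1-\gamma_-}>4\calc,\\
\delta=(4\calc)^{-1}e^{-\gamma_-(T_1+1)},\qquad2r_1\calc e^{-\gamma_+(T_0-T_1-1)}\leq\tfrac14.
\end{gather*}

\begin{lem}\label{lem:INSIDE}
Let $\omega$ be admissible on $[\tau,t]$ and let $d_t(P\omega(t))\leq2\delta$. Then $\norm{\omega(t)}\leq r_0+3/4$. If in addition $\Phi(\omega)\leq e^{\gamma\tau}$, then $\norm{\omega}\leq r_0+3/4$ on $[\tau,t]$.
\end{lem}
\begin{proof}
Let $s_1\leq s$ belong to $[\tau,t]$ with $s-s_1\leq T_1+1$. Let $\bar\omega$ be a solution from the definition of $\mathcal K(s)$. We apply \eqref{e:SPLIT} to $\omega-\bar\omega$ on $[\max\{\tau,s-T_0\},s]$, at the time $s_1$. The term containing $Q$ is at most $1/4$. This follows from \eqref{e:TAIL} if $\tau\geq s-T_0$, and from the choice of $T_0$ otherwise. Taking the infimum over $\bar\omega$, we get
$$\norm{\omega(s_1)}\leq r_0+\frac14+\frac{d_s(P\omega(s))}{4\delta}.$$
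The case $s_1=s=t$ is the first assertion. Suppose that $\norm{\omega(s_1)}>r_0+3/4$ for some $s_1$. Then $d_s(P\omega(s))>2\delta$ for all $s$ as above, so $t>s_1+T_1+1$. Integration over $[s_1+T_1,s_1+T_1+1]$ gives
$$\Phi(\omega)\geq\mu\delta e^{\gamma(s_1+T_1)}=\frac{\mu e^{T_1-\gamma_-}}{4\calc}\,e^{\gamma s_1}>e^{\gamma\tau},$$
which proves the second assertion.
\end{proof}

\begin{prop}\label{prop:BAL}
If $p\in PH$ and $d_t(p)<\delta$, then there is exactly one balanced solution $\omega$ with final time $t$ and $P\omega(t)=p$. The function $\Sigma(t,p)=Q\omega(t)$ satisfies
$$\norm{\Sigma(t,p)-\Sigma(t,p')}\leq C\norm{p-p'},$$
with $C$ independent of $t$.
\end{prop}
\begin{proof}
For two balanced solutions \eqref{e:PHI} gives $|e^{\gamma\tau}-e^{\gamma\tau'}|\leq e^{\gamma t}\norm{p-p'}$. Together with \eqref{e:TWO} this proves uniqueness and the Lipschitz bound.

We prove existence. By \eqref{e:TWO}, for each $\tau\in[-\infty,t]$ there is at most one admissible solution $\omega_\tau$ on $[\tau,t]$ with $P\omega_\tau(t)=p$. Let $\mathcal T$ be the set of $\tau$ for which $\omega_\tau$ exists and $\Phi(\omega_\tau)\leq e^{\gamma\tau}$. It contains $t$, because $\norm{p}\leq r_0+\delta\leq r_1$. Let $\tau_*=\inf\mathcal T$, and let $\tau_n\in\mathcal T$ tend to $\tau_*$. By \eqref{e:TWO} the solutions $\omega_{\tau_n}$ converge locally uniformly on $(\tau_*,t]$. If $\tau_*$ is finite, a subsequence of the initial values $\omega_{\tau_n}(\tau_n)\in PH$ converges as well. By continuous dependence $\omega_{\tau_*}$ exists, and $\tau_*\in\mathcal T$ by \eqref{e:PHI}.

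Suppose that $\Phi(\omega_{\tau_*})<e^{\gamma\tau_*}$. Then $\tau_*$ is finite, and $\norm{\omega_{\tau_*}}\leq r_1-1/4$ by Lemma~\ref{lem:INSIDE}. Hence there is a closed ball in $PH$ around $\omega_{\tau_*}(\tau_*)$ such that all solutions starting from it at times $\tau\leq\tau_*$ close to $\tau_*$ are admissible on $[\tau,t]$. On this ball the continuous map $PT(t,\tau_*)$ is injective, so its Brouwer degree at $p$ is $\pm1$. The map $PT(t,\tau)$ has the same degree for $\tau$ close to $\tau_*$. Thus $\omega_\tau$ exists for all $\tau<\tau_*$ close to $\tau_*$, and $\tau\in\mathcal T$ by \eqref{e:PHI}. This contradicts the definition of $\tau_*$, so $\omega_{\tau_*}$ is balanced.
\end{proof}

\subsection{Definition of the manifold, invariance and attraction.}
We set
$$\calu(t)=\Bigl\{p\in PH\colon d_t(p)<\delta,\ \ \sup_{s\geq t}d_s\bigl(PT(s,t)(p+\Sigma(t,p))\bigr)<\delta\Bigr\},$$
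and let $\calm(t)$ be the graph of $\Sigma(t,\cdot)$ over $\calu(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:MAIN1}]
By Lemma~\ref{lem:ABS} the expression under the supremum vanishes for $s\geq t+t_*+T_0$, with $t_*$ independent of $p$. So the supremum is continuous in $p$, and $\calu(t)$ is open. The function $\Sigma(t,\cdot)$ is uniformly Lipschitz in $H$, since $PH$ has finite dimension.

Let $p\in\calu(t)$ and continue the corresponding balanced solution beyond $t$. By continuity and the first part of Lemma~\ref{lem:INSIDE}, it remains admissible. The integrand in $\Phi$ vanishes after time $t$, so the solution remains balanced. This proves (i) of Definition~\ref{def:IM}. A bounded global solution lies in $\mathcal K(s)$ for every $s$. It is therefore balanced with $\tau=-\infty$, which proves (ii).

To prove (iii), let $\bar\omega$ be a solution with $\norm{\bar\omega(s)}_{4\rho}\leq r_0$ for $s\geq t_0$. Then $\bar\omega(s)\in\mathcal K(s)$ for $s\geq t_0+T_0$. For $t\geq t_0+T_0$ let $\omega^t$ be the balanced solution with $P\omega^t(t)=P\bar\omega(t)$, and let $\tau$ be its initial time. If $\tau\geq t_0+T_0$, then \eqref{e:SPLIT} gives
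$$d_s(P\omega^t(s))\leq\norm{\omega^t(s)-\bar\omega(s)}\leq2r_1\calc e^{-\gamma_+(s-\tau)}\ \ \text{for}\ \ s\in[\tau,t].$$
Then $\Phi(\omega^t)\leq2r_1\calc\mu e^{\gamma\tau}<e^{\gamma\tau}$, which is impossible. Thus $\tau<t_0+T_0$, and by \eqref{e:SPLIT}
\begin{equation}\label{e:TRACK}
\norm{\omega^t(s)-\bar\omega(s)}\leq2r_1\calc e^{-\gamma_+(s-t_0-T_0)}\ \ \text{for}\ \ s\in[t_0+T_0,t].
\end{equation}
Let $t_1$ be the value of $s$ for which the right-hand side equals $\delta/2$. The difference $t_1-t_0$ is a constant. For $t\geq t_1$ the restriction of $\omega^t$ to $[\tau,t_1]$ is balanced, so $\omega^t(t_1)=p^t+\Sigma(t_1,p^t)$ with $d_{t_1}(p^t)\leq\delta/2$. Let $p$ be a limit point of $p^t$ as $t\to\infty$. The solution which starts from $p+\Sigma(t_1,p)$ at time $t_1$ satisfies \eqref{e:TRACK} for all $s\geq t_1$. In particular $p\in\calu(t_1)$. Together with Lemma~\ref{lem:ABS} this proves (iii).

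Finally, a time shift which preserves $f$ multiplies both sides of the equation $e^{\gamma\tau}=\Phi(\omega)$ by the same number. Hence it preserves $\calm$.
\end{proof}

\section{Non-existence at and below the critical exponent}\label{sec:non}

\subsection{Main result.}
We now show that the range of $\beta$ in Theorem~\ref{thm:MAIN1} cannot be enlarged.

\begin{thm}\label{thm:MAIN2}
Let $1<\beta\leq9/8$. There is a real force $f$ with
\begin{equation}\label{e:ANALYTIC}
\sup_{t\in\R}\sum_ke^{|k|}|\partial_t^lf_k(t)|<\infty\ \ \text{for every}\ \ l\geq0
\end{equation}
such that \eqref{e:VORT} has no inertial manifold. In fact, for no $\lambda$ and $\Lambda$ does a family of graphs as in Definition~\ref{def:IM} satisfy both \textup{(i)} and \textup{(ii)}.
\end{thm}

For $n\neq0$ let $H_n$ be the closed complex span in $L^2$ of the functions $e_{(n,j)}$, $j\in\Z$. Let $H_{n,I}$ be the span of those with $|j|\leq I$. The shear flow $(\alpha\cos qx_2,0)$ has vorticity $b=\alpha q\sin qx_2$, and $L_b$ acts on $H_n$ as the bounded operator
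\begin{equation}\label{e:SHEAR}
L_b=in\alpha\cos(qx_2)\bigl(1-q^2|D|^{-2}\bigr).
\end{equation}

\subsection{Decay rates in a shear flow.}
Let $\lambda$ be a large integer, $R=\sqrt\lambda$, and $M=R^{1/100}$. Put
$$\alpha_*=60R^{2\eps-1/4}.$$
Since $\beta\leq9/8$, we have $\alpha_*\leq60$. Fix a smooth function $\chi\colon\R\to[0,1]$ which equals $0$ for $t\leq1$ and $1$ for $t\geq2$. Let $G$ be the propagator of \eqref{e:LIN} from time $1$ to time $2$ for $b=\alpha_*\chi(t)\sin x_2$. For integers $n,I$ with $R/2\leq|n|\leq R$ and $\sqrt R\leq I\leq5\sqrt R$ we set $y=I+\frac12$ and
$$a'=\partial_2a(n,y),\qquad a''=\partial_2^2a(n,y),\qquad h_\alpha=\frac{a''n^2\alpha^2}{4(a')^2},\qquad\Gamma_{n,I}=a(n,y)-h_{\alpha_*}.$$

\begin{lem}\label{lem:LINE}
For large $R$ the operator $A+L_{\alpha_*\sin x_2}$ on $H_n$ has no eigenvalue with real part $\Gamma_{n,I}$. Let $\Pi$ be its spectral projection for the eigenvalues with smaller real part. Then $\Pi G$ is an isomorphism of $H_{n,I}$ onto $\Pi H_n$.
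\end{lem}
\begin{proof}
Let $\alpha(t)$ be either a constant in $[0,\alpha_*]$ or $\alpha_*\chi(t)$. Consider \eqref{e:WEIGHTED} with
$$b=\alpha(t)\sin x_2,\qquad\gamma=a(n,y),\qquad h=h_{\alpha(t)},\qquad F=0.$$
We claim that every bounded solution with values in $H_n$ vanishes. It suffices to prove \eqref{e:HALF} for all $k=(n,k_2)$. The numbers $a'$ and $a''$ are comparable to $R^{2\eps+1/2}$ and $R^{2\eps}$, respectively, so $0\leq h\leq CR^{2\eps+1/2}$. For $j=(n,j_2)$ put $\theta(j)=\bigl||j_2|-y\bigr|\geq1/2$. Then
\begin{equation}\label{e:LADDER}
|a(j)-\gamma|\geq cR^{2\eps}(|j_2|+\sqrt R)\,\theta(j).
\end{equation}
If $\theta(k)\geq MR^{1/4}$, then \eqref{e:HALF} follows from \eqref{e:FAR} and \eqref{e:LADDER}. Otherwise let $\pm$ be the sign of $k_2$, and define $\varphi(t,x_2)$ with zero mean by
$$D_2\varphi=\pm\frac{-in\alpha\cos x_2+h\cos2x_2}{a'}.$$
We use Lemma~\ref{lem:LOCAL} with $g=CR^{1/4}$ and $r=MN$. Only $j=(n,j_2)$ with $|j-k|\leq r$ need to be considered. For them $j_2$ has the sign of $k_2$, and
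$$\partial_2a(j)=\pm a'+O(R^{2\eps}\theta(j)),\qquad\partial_2^2a(j)=a''+O(R^{2\eps-1}\theta(j)).$$
In the norm $\wn{\cdot}$ we have $\varphi_t=O(R^{1/4})$ and $\frac12a''(D_2\varphi)^2=-2h\cos^2x_2+O(R^{2\eps+1/4})$. Hence
$$V_j=h\cos2x_2-2h\cos^2x_2+h+O(R^{2\eps+1/4}\theta(j))=O(R^{2\eps+1/4}\theta(j)).$$
By \eqref{e:LADDER} the gap condition \eqref{e:GAP} holds, and the claim is proved.

For constant $\alpha\in[0,\alpha_*]$ the claim shows that $A+L_{\alpha\sin x_2}$ has no eigenvalue with real part $\gamma-h_\alpha$. This operator is a bounded perturbation of $A$ and depends continuously on $\alpha$. So the total multiplicity of the eigenvalues with smaller real part is independent of $\alpha$. It equals $2I+1$, its value at $\alpha=0$.

It remains to prove injectivity. Let $p\in H_{n,I}$ and $\Pi Gp=0$. The solution of \eqref{e:LIN} with $b=\alpha_*\chi\sin x_2$ and $z(1)=p$ is defined on $\R$. After multiplication by $\exp\int_0^t(\gamma-h)$ it is bounded in both time directions. By the claim $p=0$.
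\end{proof}

We apply the lemma to two lines. Let
$$n=\lfloor R\rfloor-1,\qquad n'=n-8,\qquad J=\bigl\lfloor\sqrt{\lambda-n^2}\bigr\rfloor,\qquad J'=\bigl\lfloor\sqrt{\lambda-n'^2}\bigr\rfloor.$$
Then $PH_n=H_{n,J}$ and $PH_{-n'}=H_{-n',J'}$. Moreover $R\leq\lambda-n^2\leq4R$ and $9R\leq\lambda-n'^2\leq20R$. The next lemma says that the shear makes some modes outside the circle $|k|=R$ decay more slowly than some modes inside it.

\begin{lem}\label{lem:CROSS}
For large $R$ the numbers $\Gamma=\Gamma_{n,J+1}$ and $\Gamma'=\Gamma_{-n',J'-2}$ satisfy $\Gamma<\Gamma'$.
\end{lem}
\begin{proof}
Let $y=J+\frac32$ and $y'=J'-\frac32$. We have $n^2+y^2-\lambda\leq3J+\frac94\leq7\sqrt R$ and $\lambda-n'^2-y'^2\leq5J'\leq23\sqrt R$. Thus
$$a(n,y)-a(n',y')\leq(30\beta+o(1))R^{2\eps+1/2}\leq34R^{2\eps+1/2}.$$
On the first line $a'\sim2\beta yR^{2\eps}$ and $a''\sim2\beta R^{2\eps}$, so $h_{\alpha_*}\sim450\beta^{-1}R^{2\eps+3/2}y^{-2}$. The same holds on the second line with $y'$ in place of $y$. The first value of $h_{\alpha_*}$ therefore exceeds the second by at least
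$$450\beta^{-1}\bigl(\tfrac14-\tfrac19-o(1)\bigr)R^{2\eps+1/2}\geq55R^{2\eps+1/2},$$
and the assertion follows.
\end{proof}

\subsection{Failure of the cone condition.}

\begin{prop}\label{prop:CONE}
There is $\lambda_0$ with the following property. For every integer $\lambda>\lambda_0$ there are $m\in\Z^2\setminus\{0\}$ and $\zeta\in C_c^\infty((0,1);\C)$ such that for all small $\varsigma>0$ and all $\Lambda>0$ equation \eqref{e:LIN} with
\begin{equation}\label{e:EPISODE}
b(t)=\varsigma\Re(\zeta(t)e_m)+\alpha_*\chi(t)\sin x_2
\end{equation}
has a real solution with $z(0)\in PH$ and $\norm{Qz(t^*)}_H>\Lambda\norm{Pz(t^*)}_H$ at some time $t^*>2$.
\end{prop}
\begin{proof}
We will take $m_1=n+n'$. Then the closed sum $\mathcal H$ of the spaces $H_l$ with $l\equiv n\pmod{n+n'}$ is invariant, and $P\mathcal H=H_{n,J}\oplus H_{-n',J'}$. Let $\Pi$ and $\Pi'$ be the projections of Lemma~\ref{lem:LINE} for $(n,J+1)$ and $(-n',J'-2)$, extended by zero to the other lines. Their ranges $Y$ and $Y'$ have dimensions $2J+3$ and $2J'-3$. Let $U_\varsigma$ be the propagator from time $0$ to time $1$, and consider
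$$\Theta_\varsigma=(\Pi+\Pi')GU_\varsigma\colon P\mathcal H\to Y\oplus Y'.$$
We have $U_0=e^{-A}$. By Lemma~\ref{lem:LINE} the range of $\Theta_0$ is $\Pi GH_{n,J}\oplus Y'$, of dimension $2J+1+\dim Y'$. Its kernel is a four-dimensional subspace of $H_{-n',J'}$.

We first choose $m$ and $\zeta$ so that the rank increases. Let $\ell_0\neq0$ be a linear functional on $Y$ which vanishes on $\Pi GH_{n,J}$. Then $\ell=\ell_0\Pi G$ is continuous and nonzero, so $\ell(e_{k^*})\neq0$ for some $k^*=(n,j^*)$. At most two points $k'=(-n',j')$ satisfy $j'=j^*$ or $k^*\wedge k'=0$. Hence there are $\xi\in\ker\Theta_0$ and a point $k'$, different from these, with $\xi_{k'}\neq0$. Put $m=k^*-k'$, so that $m_2\neq0$. By the Duhamel formula and \eqref{e:L},
$$\frac{d}{d\varsigma}\ell(U_\varsigma\xi)\Big|_{\varsigma=0}=-\frac12\int_0^1\zeta(t)\sum_kc_k\,e^{(a(k+m)-a(k))t}\,dt,$$
where $k=(-n',j)$, $|j|\leq J'$, and
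$$c_k=(m\wedge k)\bigl(|m|^{-2}-|k|^{-2}\bigr)e^{-a(k+m)}\ell(e_{k+m})\,\xi_k.$$
We have $c_{k'}\neq0$, because $m\wedge k'=k^*\wedge k'\neq0$ and $|m|>R\geq|k'|$. The exponents are pairwise distinct. Indeed, the derivative of $a(n,j+m_2)-a(n',j)$ with respect to real $j\in[-J',J']$ is
$$\bigl(\partial_2a(n,j+m_2)-\partial_2a(n,j)\bigr)+\bigl(\partial_2a(n,j)-\partial_2a(n',j)\bigr).$$
The first bracket has modulus at least $2\beta n^{2\eps}$, and the second is $O(R^{2\eps-1/2})$. So the sum over $k$ does not vanish identically, and we can choose $\zeta$ for which the integral is nonzero.

Border a nonzero minor of $\Theta_0$ of maximal order by the column $\xi$ and the row $\ell_0\Pi$. Both vanish at $\varsigma=0$, and their common entry has a nonzero derivative there. Thus the bordered minor of $\Theta_\varsigma$ has a simple zero at $\varsigma=0$. For small $\varsigma>0$ it follows that
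$$\operatorname{rank}\Theta_\varsigma\geq2J+2+\dim Y'.$$
Consequently $\Theta_\varsigma$ maps some subspace $W\subset P\mathcal H$ of dimension $2J+2$ injectively into $Y$.

Let $t^*>2$. Since $\dim H_{n,J}=2J+1$, there is a unit vector $z(0)\in W$ such that $z(t^*)$ is orthogonal to $H_{n,J}$. Then $Pz(t^*)\in H_{-n'}$. We have $\Pi'z(2)=0$ and $\norm{\Pi z(2)}_{L^2}\geq c$, and the equation is autonomous for $t\geq2$. Therefore
$$\norm{Pz(t^*)}_{L^2}\leq Ce^{-\Gamma't^*},\qquad\norm{z(t^*)}_{L^2}\geq ce^{-\Gamma t^*},$$
with constants which depend on $\lambda$ and $\varsigma$ but not on $t^*$. By Lemma~\ref{lem:CROSS} the required inequality holds for large $t^*$. It then holds also for the real or for the imaginary part of $z$.
\end{proof}

Small values of $\lambda$ are excluded by an instability. The proof uses the continued fractions of Meshalkin and Sinai \cite{MS}.

\begin{lem}\label{lem:UNSTABLE}
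For every integer $n\geq1$ there are $\alpha,\sigma>0$ such that \eqref{e:LIN} with $b=2n\alpha\sin2nx_2$ has a solution $e^{\sigma t}\psi$, where $0\neq\psi\in H_n$ and the Fourier coefficients of $\psi$ decay faster than any exponential.
\end{lem}
\begin{proof}
Put $a_j=a(n,2nj)$, $c_j=1-4/(1+4j^2)$, and $\kappa=n\alpha/2$. Then $c_0=-3$, and $0<c_j<1$ for $j\neq0$. By \eqref{e:SHEAR}, for $\psi=\sum_j\psi_je_{(n,2nj)}$ we must solve
$$(\sigma+a_j)\psi_j+i\kappa(c_{j-1}\psi_{j-1}+c_{j+1}\psi_{j+1})=0,\qquad j\in\Z.$$
Since $a_j\to\infty$, the continued fractions $F_j=\sigma+a_j+\kappa^2c_jc_{j+1}/F_{j+1}$, $j\geq1$, converge and define continuous functions $F_j\geq a_j$ of $\sigma\geq0$. Set $\psi_0=1$ and $\psi_{-j}=\psi_j=-i\kappa c_{j-1}\psi_{j-1}/F_j$ for $j\geq1$. This sequence has the required decay and solves all equations with $j\neq0$. The remaining equation is
$$\sigma+a_0-6\kappa^2c_1/F_1=0.$$
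Its left-hand side is positive for large $\sigma$. For $\sigma=0$ we have $F_1\leq a_1+\kappa^2c_1/a_2$. Since $a_0<6a_2$, the left-hand side is then negative if $\kappa$ is large. So there is a positive root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN2}]
We prescribe a bounded function $\omega^+$ on $\R$ and define
$$f=\omega^+_t+A\omega^++B(\omega^+,\omega^+).$$
Take $b,\sigma,\psi$ from Lemma~\ref{lem:UNSTABLE} with $n^2>\lambda_0$. For $t\leq0$ put $\omega^\pm=b\pm z$, where $z=e^{\sigma t}\Re\psi\neq0$. Both functions solve \eqref{e:VORT} with the force $Ab+B(z,z)$. On $[0,1]$ we bring $\omega^+$ to zero by a smooth cut-off in time.

Enumerate the pairs of integers $(\lambda,\Lambda)$ with $\lambda>\lambda_0$ and $\Lambda\geq1$. After time $1$ we assign to them consecutive time intervals. The interval of the $i$-th pair begins with a pause of length $\theta$, during which $\omega^+=0$. Then $\omega^+$ follows a translate of \eqref{e:EPISODE} for the time $t^*$. Finally the shear is switched off in unit time by a translate of $1-\chi$. We take $\varsigma$ so small that $\varsigma e^{2|m|}\norm{\zeta}_{C^i}\leq1$. Since $\alpha_*\leq60$, the force satisfies \eqref{e:ANALYTIC}.

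It remains to choose $\theta$. Let $U$ be the propagator for \eqref{e:EPISODE} from $0$ to $t^*$. By Proposition~\ref{prop:CONE} there are $p\in PH$ and $\delta>0$ such that
\begin{equation}\label{e:VIOL}
\norm{QU(p+q)}_H\geq\Lambda\norm{PU(p+q)}_H+\delta\ \ \text{for}\ \ \norm{q}_H\leq\delta.
\end{equation}
We take $\theta$ so large that $\Lambda\exp\bigl(\theta\lambda^\beta-\theta(\lambda+1)^\beta\bigr)\norm{p}_H\leq\delta$.

Suppose that a family of graphs satisfies (i) and (ii). We may assume that $\lambda$ and $\Lambda$ are integers. The forward continuation of $\omega^-$ is bounded by Lemma~\ref{lem:ABS}, so $\omega^\pm(t)\in\calm(t)$ for all $t$. If $\lambda\leq\lambda_0$, then $\omega^+(0)$ and $\omega^-(0)$ are distinct points with the same projection $P$, which is impossible.

Let $\lambda>\lambda_0$. Let $t_0$ be the beginning of the pause for $(\lambda,\Lambda)$, and put $t_1=t_0+\theta+t^*$. We have $0=\omega^+(t_0)\in\calm(t_0)$, and $\calu(t_0)$ is open. So for small $\kappa>0$ there is a point
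$$\xi_\kappa=\kappa(e^{\theta A}p+q_\kappa)\in\calm(t_0),\qquad q_\kappa\in QH,\quad\norm{q_\kappa}_H\leq\Lambda e^{\theta\lambda^\beta}\norm{p}_H.$$
The derivative of $T(t_1,t_0)$ at $0$ is $Ue^{-\theta A}$. Hence
$$T(t_1,t_0)\xi_\kappa-\omega^+(t_1)=\kappa U(p+e^{-\theta A}q_\kappa)+o(\kappa),\qquad\|e^{-\theta A}q_\kappa\|_H\leq\delta.$$
The left-hand side is a difference of two points of $\calm(t_1)$. For small $\kappa$, \eqref{e:VIOL} then contradicts the Lipschitz bound for $\Sigma(t_1,\cdot)$.
\end{proof}

\begin{rem}\label{rem:PREP}
The proof uses only the solutions $\omega^\pm$ and the linearization along $\omega^+$. It therefore applies also to any modified equation which coincides with \eqref{e:VORT} in a neighborhood of these two solutions in $H$.
\end{rem}

\end{document}
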